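\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\def\Re{\mathbf{R}}
\def\ep{\varepsilon}
\def\E{\mathbf{E}}
\def\FB{\mathrm{FB}}
\def\SB{\mathrm{SB}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\df}[1]{\textit{#1}}

\begin{document}

\title{\textsc{Price, Forecast \& Choose}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An uninformed arbitrator must select an option, and can move money only among the parties. Echenique and N\'u\~nez showed that efficiency can be implemented when the parties know each other's preferences. We solve the problem for independent private values, with a prior that the parties know and the arbitrator does not. With three or more parties, one deterministic mechanism makes every perfect Bayesian equilibrium exactly efficient under every prior. With two parties, no mechanism has even one efficient equilibrium under every prior. In fact, a two-party mechanism that always does as well as the status quo in expectation must give each party a veto, up to a lump sum. The Myerson--Satterthwaite second best therefore binds even when participation is compulsory. A single mechanism approximates this bound in all equilibria, under all finite priors.
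\end{abstract}

\section{Introduction}

Olga, Masha and Irina Prozorov have inherited a house. They could keep it, let it, or sell it and move to Moscow, and they ask a notary to settle the matter. He can order payments among the sisters, but he has no money to add and no right to take any away. Each sister knows how much she cares about each option, and has a fair idea of what the other two are likely to want. The notary has never met them.

If the sisters knew each other's preferences exactly, the notary could use the \df{Price \& Choose} mechanism (P\&C) of \citet{EN}. The sisters would take turns posting prices for the options, the last one would choose, and every equilibrium would be efficient. If he knew the distribution of their preferences, he could use the expected externality mechanism of \citet{Arrow} and \citet{AGV}. Neither assumption holds here. Echenique and N\'u\~nez name complete information, together with equilibrium behavior, as the main shortcoming of their approach. Reliance on a prior known to the designer is a standard complaint against Bayesian mechanism design \citep{Wilson}.

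We show that the notary needs neither assumption. He can use the following mechanism, which we call \df{Price, Forecast \& Choose} (PF\&C):
\begin{enumerate}
\item Each player but the last posts, in turn, prices for the next player. A third player, her auditor, seals a menu of lotteries over the options, each with a fee. The cost of the cheapest item on the menu, at the posted prices, is deducted from those prices.
\item The price setter and her auditor bet on the outcome. The auditor's forecast must be the lottery of a cheapest item.
\item The last player chooses an option.
\end{enumerate}
With at least three players and independent private values, every perfect Bayesian equilibrium of PF\&C selects an efficient option with probability one (Proposition~\ref{prop:main}). The rules make no reference to the prior, its support, or the scale of utilities. Transfers balance on and off the equilibrium path. There is no integer game, and no lottery is ever drawn.

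To see the idea, note that a price setter who faces uncertain demand behaves as a monopolist. She distorts her prices because a price increase earns her money on the choices that it leaves unchanged. If the auditor's forecast is right, the deduction takes this money back. She then has no reason to distort, and passes her own preferences on to the next player. A bet can discipline the auditor only at prices that are actually posted. This turns out to be enough, because the deduction is concave in prices.

The third player is indispensable. Our remaining results determine what an uninformed arbitrator can achieve with two players, the case that motivated P\&C:
\begin{itemize}
\item Efficiency is impossible. There are two independent priors, with two types per player, such that no balanced mechanism has an efficient equilibrium under both. No participation constraint is imposed. (Section~\ref{sec:two})
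\item Participation constraints arise by themselves. Suppose that under every prior the mechanism has an equilibrium whose expected total utility is at least that of the status quo. Then, up to a fixed lump sum, each type of each player can secure her status quo utility. So no equilibrium beats the second best of \citet{MS}. (Section~\ref{sec:veto})
\item This bound is exact, prior by prior. One mechanism comes arbitrarily close to it in all equilibria, under every prior with finite support. (Section~\ref{sec:sb})
\end{itemize}

Section~\ref{sec:review} discusses earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:pfc} analyzes PF\&C. The two-player results follow, and Section~\ref{sec:conclusion} concludes.

\section{Review of the literature}\label{sec:review}

Efficiency and budget balance are in general incompatible with dominant strategies \citep{GL}. They are compatible with Bayesian incentives when the designer knows an independent prior \citep{Arrow,AGV}. \citet{CR} and \citet{AS} give sequential versions of that construction, and the transfers in the equilibrium we exhibit are of the same kind. Unwanted equilibria can also be removed when the prior is known; see \citet{CLRT} and \citet{Whitmeyer}. \citet{Csoka} develops prior-free mechanisms that guarantee each player a utility floor.

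The closest predecessor of Proposition~\ref{prop:main} is \citet{CK}. They replace the planner's knowledge of the prior with beliefs elicited from the agents, and implement an efficient public-good decision in undominated Bayesian equilibrium. We share the idea of eliciting beliefs. Our result covers any finite set of options with arbitrary multidimensional types, and it holds in all perfect Bayesian equilibria, with no deletion of dominated strategies. The chain of prices and the backward induction come from \citet{EN}. The bets use the score of \citet{Brier} in the zero-sum form of \citet{KG}. Valuing prices at the expected outcome recalls the status quo of \citet{SW}. What we add is the auditor's menu, and the proof that its accuracy at posted prices alone forces exact efficiency.

With two players, \citet{ACGV} show that there are beliefs for which no efficient and balanced Bayesian mechanism exists. \citet{BM} study implementation for all beliefs at once. These results involve beliefs that vary with a player's type. In our model, each prior is independent and admits an efficient mechanism when taken alone.\footnote{A mixture of our priors is a correlated prior, so Proposition~\ref{prop:two} also yields an example of the kind found by \citet{ACGV}.} We use the familiar device of playing strategies from different states against each other \citep{MR,DS}. Values of zero-sum games play a related role in \citet{MM}.

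\citet{MS} assume voluntary participation, and \citet{CGK} show that other property rights can restore efficiency. Proposition~\ref{prop:veto} derives the participation constraints from the arbitrator's ignorance. Recently, \citet{LQRW} and \citet{BCWWX} proved that the second best is, in the worst case, exactly half of the first best. We use their theorems only at the end of Section~\ref{sec:sb}.

\section{The Model}\label{sec:model}

\textbf{Utilities.} There are $n$ players and a finite set $A$ of at least two \df{options}. The \df{type} of player $i$ is a vector $u_i\in\Re^A$. Her payoff from option $a$ and transfer $t_i$ is $u_i(a)+t_i$. We write $\Delta$ for the set of lotteries over $A$, identify each option with a vertex of $\Delta$, and use $\|\cdot\|$ for the Euclidean norm.

\medskip\noindent\textbf{Information.} Each player observes her own type. Types are independent, and $u_i$ has a distribution $F_i$ with finite mean. The coordinates of $u_i$ may be correlated in any way. The \df{prior} $F=(F_1,\ldots,F_n)$ is common knowledge among the players. It is \df{degenerate} if each $F_i$ is a point mass, which is the case of complete information.

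\medskip\noindent\textbf{Mechanisms.} A \df{mechanism} is a game form that ends with an option and a vector of transfers. It cannot depend on $F$. It is \df{balanced} if transfers add up to zero at every terminal history. Participation is compulsory.

\medskip\noindent\textbf{Equilibrium.} Strategies are measurable and may be mixed. Moves may be public or sealed, and a player's \df{private state} consists of her type and her own sealed moves. We use \df{perfect Bayesian equilibrium} (PBE) with the usual conditions for independent types \citep{FT}:
\begin{enumerate}
\item After each public history there is a common belief, under which private states are independent. Each player uses it to assess the others.
\item The belief about a player evolves according to her strategy and Bayes' rule. It is unrestricted after an unexpected public move of her own, and is not revised in response to the moves of others.
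\item At each public history and private state, a player's continuation strategy is optimal and has a finite expected payoff.
\end{enumerate}
Our negative results hold for the weaker notion of Bayes--Nash equilibrium.

\medskip\noindent\textbf{Implementation.} An option is \df{efficient} at $u=(u_1,\ldots,u_n)$ if it maximizes $\sum_i u_i(a)$. An \df{efficient rule} is a measurable function that assigns an efficient option to every $u\in(\Re^A)^n$. A mechanism \df{implements efficiency without the prior} if two conditions hold for every $F$: each PBE selects an efficient option almost surely, and each efficient rule is the outcome of some PBE.

\section{Price, Forecast \& Choose mechanism}\label{sec:pfc}

P\&C itself is inefficient under private information. Suppose that two players decide on a project. Player 1 values it at $x\in(0,1)$, and player 2's value is uniform on $[-1,1]$. If player 1 asks $r/2$ for the project and $-r/2$ for the alternative, with $r\in[-1,1]$, she expects $(x+r)(1-r)/2-r/2$. She sets $r=-x/2$, whereas efficiency requires $r=-x$.

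In P\&C prices must add up to zero. Equivalently, they are unrestricted, but their mean under the uniform lottery is deducted from them. We let another player design this deduction. A \df{menu} is a compact set $M\subseteq\Delta\times\Re_+$ of items $(q,f)$, each a lottery and a fee, that contains an item with zero fee.\footnote{The set of menus carries the Hausdorff metric and its Borel $\sigma$-algebra.} For $p\in\Re^A$ let
\[
c_M(p)=\min\{q\cdot p+f:(q,f)\in M\},
\]
and let $D_M(p)$ be the set of lotteries of the items that attain the minimum. Then $|c_M(p)|\le\max_a|p(a)|$, and
\begin{equation}\label{eq:concave}
c_M(p')\le c_M(p)+d\cdot(p'-p)\qquad\text{for all }p'\in\Re^A\text{ and }d\in D_M(p).
\end{equation}

Let $n\ge3$. The \df{auditor} of player $1$ is player $n$. The auditor of player $i=2,\ldots,n-1$ is player $i-1$. Thus the auditor of $i$ is neither $i$ nor $i+1$.

\medskip\noindent\textbf{Timing.}

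\begin{enumerate}
\item For $i=1,\ldots,n-1$, in turn:
\begin{enumerate}
\item Player $i$ publicly posts prices $p^i\in\Re^A$. At the same time, her auditor seals a menu $M^i$.
\item Player $i$ seals a forecast $q^i\in\Delta$. Her auditor, having seen $p^i$, seals a forecast $d^i\in D_{M^i}(p^i)$.
\end{enumerate}
\item Player $n$ chooses an option $a$. We set $q^n=a$.
\end{enumerate}

\noindent\textbf{Transfers.}

\medskip
The sealed messages are opened at the end. For each $i\le n-1$, player $i+1$ pays player $i$ the amount $p^i(a)-c^i$, where $c^i=c_{M^i}(p^i)$. In addition, the auditor of $i$ pays $i$ the amount
\[
b^i=\|d^i-q^{i+1}\|^2-\|q^i-q^{i+1}\|^2 .
\]
So each bet is settled against the next player's forecast, and the last bet against the choice itself. Every payment goes from one player to another, so PF\&C is balanced. With $p^0=0$ and $c^0=b^n=0$, the payoffs are
\begin{align*}
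g_i&=u_i(a)-p^{i-1}(a)+p^i(a)+c^{i-1}-c^i+b^i-b^{i+1}\qquad(i\le n-1),\\
g_n&=u_n(a)-p^{n-1}(a)+c^{n-1}-b^1 .
\end{align*}
If we drop the bets, and let each menu consist of the uniform lottery at zero fee, we recover P\&C.

\begin{proposition}\label{prop:main}
With three or more players, PF\&C implements efficiency without the prior.
\end{proposition}

\begin{proof}
Fix $F$. We construct an accurate menu (Step A), determine the price setters' forecasts (Step B), prove that every PBE is efficient (Step C), and obtain each efficient rule in a PBE (Step D). Write
\[
h^i=(p^1,\ldots,p^i),\qquad V^i=u_{i+1}+\cdots+u_n,\qquad S^i(p)=\E\max_{a\in A}\,[V^i(a)-p(a)].
\]
The function $S^i$ is finite and continuous.

Two observations will be used throughout. First, at $h^i$ the players $i+1,\ldots,n$ have made no public move, so the belief about their types is still the prior. The remaining moves of players $1,\ldots,i$ are sealed, and cannot affect later prices or the final choice. Hence the common belief after $h^i$ defines a joint law of $(V^i,a)$, and each of the players $1,\ldots,i$ expects this law whatever her private state. Let $Q(h^i)\in\Delta$ be the corresponding law of $a$.

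Second, a player can alter a sealed message without changing the behavior of anybody else. Since the auditor of a player $j$ is never $j$ or $j+1$, the forecast $q^i$ enters the payoff of $i$ only through $b^i$. For the same reason, $(M^i,d^i)$ enters the payoff of the auditor of $i$ only through $b^i$, and $a$ enters the payoff of $n$ only through $u_n(a)-p^{n-1}(a)$.

\medskip\noindent\textbf{Step A:} For each $i\in\{1,\ldots,n-1\}$ there is a menu $M^i_*$ with $c_{M^i_*}(p)=S^i(0)-S^i(p)$ for all $p$. Moreover, if a random option maximizes $V^i-p$ almost surely, then its law belongs to $D_{M^i_*}(p)$.

Let $\tilde a$ range over all random options jointly distributed with $V^i$, and let $M^i_*$ be the closure of the set of pairs
\[
\big(\text{law of }\tilde a,\ S^i(0)-\E V^i(\tilde a)\big).
\]
This set is bounded because $V^i$ has finite mean. The fees are nonnegative, and the fee is zero when $\tilde a$ maximizes $V^i$. At prices $p$, the item associated with $\tilde a$ costs $S^i(0)-\E[V^i(\tilde a)-p(\tilde a)]$. This is at least $S^i(0)-S^i(p)$, with equality when $\tilde a$ maximizes $V^i-p$.

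\medskip\noindent\textbf{Step B:} In any PBE, after any $h^i$ with $1\le i\le n-1$, player $i$ forecasts $q^i=Q(h^i)$. Both she and her auditor then expect $b^i$ to equal $\E\|d^i-Q(h^i)\|^2$, each conditioning on her own information.

We use downward induction on $i$. If $i=n-1$, then $q^{i+1}=a$. If $i<n-1$, then $q^{i+1}=Q(h^i,p^{i+1})$ by the inductive hypothesis. In both cases, given $h^i$, the vector $q^{i+1}$ has mean $Q(h^i)$ and depends only on the private state and randomization of player $i+1$. It is therefore independent of the private states and forecasts of $i$ and her auditor. For either of these two players,
\begin{equation}\label{eq:bet}
\E\, b^i=\E\|d^i-Q(h^i)\|^2-\E\|q^i-Q(h^i)\|^2 .
\end{equation}
So $Q(h^i)$ is the only optimal forecast for player $i$.

\medskip\noindent\textbf{Step C:} In any PBE, the following holds for each $i=0,\ldots,n-1$:
\begin{equation}\tag{$P_i$}
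\text{after every }h^i,\text{ the chosen option maximizes }V^i-p^i\text{ almost surely.}
\end{equation}

Statement $(P_0)$ says that the equilibrium is efficient. Statement $(P_{n-1})$ holds because player $n$ chooses optimally. Let $i\ge1$, assume $(P_j)$ for all $j\ge i$, and fix $h^{i-1}$. We prove $(P_{i-1})$. Write $Q(p)$ for $Q(h^{i-1},p)$.

Consider first the auditor of $i$. By Step B she expects to pay $\E\|d^i-Q(p^i)\|^2$. By $(P_i)$ and Step A, $Q(p)\in D_{M^i_*}(p)$ for every $p$. So she can reduce this payment to zero by sealing $M^i_*$ and then forecasting $Q(p^i)$. Her equilibrium strategy must do as well. Hence, almost surely,
\begin{equation}\label{eq:right}
d^i=Q(p^i)\in D_{M^i}(p^i).
\end{equation}
If $i<n-1$, the same argument applies in the next round, where $i$ is the auditor. Player $i$ therefore expects $b^{i+1}$ to be zero, whatever prices she posts.

It follows that if type $u_i$ posts $p$ and continues optimally, her expected payoff is, up to a term that does not depend on $p$,
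\begin{equation}\label{eq:Pi}
\Pi(p)=(u_i-p^{i-1}+p)\cdot Q(p)-\E\,c_{M^i}(p)+\E\|d^i-Q(p)\|^2 .
\end{equation}
The expectations are over the auditor's private state and randomization, which are independent of $(u_i,p^i)$. By Fubini's theorem, almost every realization $(u_i,p)$ of $(u_i,p^i)$ has two properties: $p$ maximizes $\Pi$, and \eqref{eq:right} holds at $p$ with probability one. Fix such a realization, and put
\[
w=u_i-p^{i-1}+p,\qquad p_s=p-sw\quad(0\le s\le 1).
\]
By \eqref{eq:right}, $\Pi(p)=w\cdot Q(p)-\E\,c_{M^i}(p)$. By \eqref{eq:concave} and \eqref{eq:right}, $\E\,c_{M^i}(p_s)\le\E\,c_{M^i}(p)-s\,w\cdot Q(p)$. The last term of \eqref{eq:Pi} is nonnegative at $p_s$. Therefore
\[
0\ \ge\ \Pi(p_s)-\Pi(p)\ \ge\ (1-s)\,w\cdot\big(Q(p_s)-Q(p)\big),
\]
and so $w\cdot Q(p_s)\le w\cdot Q(p)$ for all $s<1$.

Let $a_s$ be the random option chosen after $p_s$. By $(P_i)$, for $s<1$,
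\[
S^i(p_s)=\E[V^i(a_s)-p(a_s)]+s\,w\cdot Q(p_s)\le S^i(p)+s\,w\cdot Q(p).
\]
Let $s\to1$, so that $p_s\to p^{i-1}-u_i$. If $a$ is the option chosen after $p$, another use of $(P_i)$ gives
\[
\E\max_{a'\in A}\,[V^i+u_i-p^{i-1}](a')\ \le\ S^i(p)+w\cdot Q(p)\ =\ \E\,[V^i+u_i-p^{i-1}](a).
\]
Thus $a$ maximizes $V^i+u_i-p^{i-1}$ almost surely. This holds for almost every $(u_i,p)$, which proves $(P_{i-1})$.

\medskip\noindent\textbf{Step D:} Every efficient rule $\psi$ is the outcome of a PBE.

After any history, let player $i\le n-1$ post $p^i=p^{i-1}-u_i$, and let player $n$ choose
\[
\psi(p^0-p^1,\ldots,p^{n-2}-p^{n-1},u_n).
\]
This option maximizes $u_n-p^{n-1}$, so the choice is optimal. After any $h^i$ these strategies give $u_n-p^{n-1}=V^i-p^i$, so $(P_i)$ holds. They also determine $Q(h^i)$.

Let player $i$ forecast $Q(h^i)$. Let her auditor seal $M^i_*$ and, whichever menu $M$ she has in fact sealed, forecast the point of $D_M(p^i)$ nearest to $Q(h^i)$, with ties broken lexicographically. After $p^i$ is posted, the belief about $u_i$ is the point mass at $p^{i-1}-p^i$ if this point lies in the support of $F_i$, and is $F_i$ otherwise.

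Equation \eqref{eq:bet} holds for these strategies, so all forecasts are optimal. By Step A, the menu $M^i_*$ gives $d^i=Q(h^i)$ at all prices, so it is optimal too. Finally, \eqref{eq:Pi} becomes
\begin{align*}
\Pi(p)&=(u_i-p^{i-1}+p)\cdot Q(p)+S^i(p)-S^i(0)\\
&=\E\,[V^i+u_i-p^{i-1}](a)-S^i(0),
\end{align*}
where $a$ is the option chosen after $p$. By $(P_i)$, this is maximized at $p=p^{i-1}-u_i$. All expected payoffs are finite because types have finite means. We thus have a PBE, and its outcome is $\psi(u)$.
\end{proof}

In the equilibrium of Step D the two forecasts in each round coincide, so no money changes hands on the bets. Payoffs also take a simple form. Let $W(C)=\E\max_a\sum_{j\in C}u_j(a)$. Adding $c^{i-1}$ to the maximum of $\Pi$ and averaging over $u_i$, we find that player $i$ expects
\[
W(\{i,\ldots,n\})-W(\{i+1,\ldots,n\}),
\]
and the same formula holds for player $n$. If the order of play is drawn uniformly, these equilibria give each player her Shapley value in $W$.

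The third player need have no stake in the decision. Two parties can be joined by a mediator who shares their prior and acts as player 1, with $u_1=0$. Every PBE is then efficient, and in the equilibrium of Step D the mediator never pays or receives anything.

\section{Two players}\label{sec:two}

From now on $n=2$, and priors have finite support. We fix an option $a_0$, the \df{status quo}, and normalize types so that $u_i(a_0)=0$. Let $e$ be the type that values every other option at $1$.

In this section and the next, a mechanism can be any balanced game form, with any number of stages and with chance moves. A \df{plan} is a possibly mixed way of playing it. A pair of plans yields a lottery over options and an expected transfer from player 2 to player 1.\footnote{We require only that finite mixtures of plans be plans, and that every pair of plans have a finite expected transfer. This allows all mixed strategies if transfers are bounded, and all finitely supported mixtures in any deterministic mechanism.} A strategy assigns a plan to each type. Mixing these plans according to the prior gives the player's \df{average plan}. In a Bayes--Nash equilibrium, the plan of each type is a best response to the opponent's average plan.

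\begin{proposition}\label{prop:two}
With two players, there are two priors such that no balanced mechanism has an efficient Bayes--Nash equilibrium under both.
\end{proposition}

\begin{proof}
Under $F$, each player has type $2e$ with probability $0.9$ and type $-e$ otherwise. Under $F'$, each has type $-2e$ with probability $0.9$ and type $e$ otherwise. Suppose that there is an efficient equilibrium under each prior. Let $U_i(x)$ be the payoff of type $xe$ of player $i$ in the relevant one.

Under $F$, the status quo is abandoned unless both types are $-e$, and expected total utility is $0.81\cdot4+0.18\cdot1=3.42$. Type $2e$ can copy type $-e$, so $U_i(2)\ge U_i(-1)+2.7$. By budget balance,
\[
U_1(-1)+U_2(-1)\le3.42-2\cdot0.9\cdot2.7=-1.44 .
\]
Under $F'$, the status quo is abandoned exactly when both types are $e$, and expected total utility is $0.02$. Type $-2e$ can copy type $e$, so $U_i(-2)\ge U_i(1)-0.3$. Hence
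\[
U_1(1)+U_2(1)\le0.02+2\cdot0.9\cdot0.3=0.56 .
\]

Now play the average plan of player 1 under $F'$ against the average plan of player 2 under $F$. Let $z$ be the resulting probability of abandoning the status quo, and $t$ the expected transfer. Under $F$, player 1 can reach this outcome by deviating, so $U_1(-1)\ge-z+t$. Under $F'$, player 2 can reach it, so $U_2(1)\ge z-t$. Thus $U_1(-1)+U_2(1)\ge0$, and symmetrically $U_2(-1)+U_1(1)\ge0$. But these four payoffs add up to at most $-0.88$.
\end{proof}

Balance off the equilibrium path is essential. An arbitrator who could destroy money would ask both players which of the two priors holds, fine both if they disagree, and otherwise run the expected externality mechanism.

\section{Vetoes without participation constraints}\label{sec:veto}

Since efficiency is out of reach, we now ask for much less. The \df{gains} of an equilibrium are $\E[u_1(a)+u_2(a)]$. Call a mechanism \df{safe} if, under every prior, it has some Bayes--Nash equilibrium with nonnegative gains. Safety concerns only the sum of the two payoffs, and only in expectation. On its face it offers no protection to any individual type.

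Let $\FB(F)=\E\max_a[u_1(a)+u_2(a)]$ be the first-best gains. The second best, $\SB(F)$, is the maximum of the gains over balanced direct mechanisms, designed for $F$, in which truth-telling is a Bayes--Nash equilibrium and every type has a nonnegative expected payoff. An arbitrator who knows $F$ and can compel participation obtains $\FB(F)$. The next result shows that the power to compel is worth nothing to one who does not know $F$ and wants to be safe.

\begin{proposition}\label{prop:veto}
For every safe and balanced two-player mechanism there is a number $\tau$ with the following property. Each type of player 1 has a plan that gives her at least $\tau$, and each type of player 2 has a plan that gives him at least $-\tau$, whatever the opponent does. Consequently, under every prior $F$, every Bayes--Nash equilibrium has gains of at most $\SB(F)$.
\end{proposition}

\begin{proof}
We define the payoff that a type can secure (Step A), show that it is the same for all types (Step B), and deduce the bound (Step C).

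\medskip\noindent\textbf{Step A:} There is a nondecreasing function $\varphi$ on types such that type $x$ of player 1 can secure $\varphi(x)$, and type $y$ of player 2 can secure $-\varphi(-y)$.

Under the degenerate prior $(u_1,u_2)=(x,-x)$ the game is zero-sum, because the mechanism is balanced. By safety it has an equilibrium. So it has a value $\varphi(x)$, and the equilibrium plans secure $\varphi(x)$ and $-\varphi(x)$. If $x'\ge x$ coordinatewise, a plan that secures $\varphi(x)$ for type $x$ secures at least as much for type $x'$. Hence $\varphi(x')\ge\varphi(x)$.

\medskip\noindent\textbf{Step B:} The function $\varphi$ is constant.

Fix $s>0$ and $\ep\in(0,1)$. Let each player have the high type $se$ with probability $\ep$, and the low type $-2se$ otherwise. Take an equilibrium, and let $G$ be its gains. Let $H_i$ be the payoff of the high type of player $i$, and $z_i$ the probability that the status quo is abandoned given that $i$ is high.

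Abandoning the status quo yields a total utility of $2s$, $-s$ or $-4s$ when two, one or no players are high. If we add $s$ for each high player, these numbers become $4s$, $0$ and $-4s$. Taking expectations,
\begin{equation}\label{eq:rare}
G+s\ep(z_1+z_2)\le4s\ep^2 .
\end{equation}
The low type of $i$ can copy the high type and get $H_i-3sz_i$. So both types get at least this much, and budget balance gives $G\ge H_1+H_2-3s(z_1+z_2)$. By Step A, $H_1+H_2\ge\varphi(se)-\varphi(-se)$. Using \eqref{eq:rare} to bound $z_1+z_2$, we obtain
\begin{equation}\label{eq:flat}
\varphi(se)-\varphi(-se)\le12s\ep-\Big(\frac3\ep-1\Big)G .
\end{equation}
By safety we can choose the equilibrium so that $G\ge0$. Letting $\ep\to0$ gives $\varphi(se)\le\varphi(-se)$. Any two types lie between $-se$ and $se$ for large $s$, and $\varphi$ is nondecreasing. So $\varphi$ equals a constant $\tau$.

\medskip\noindent\textbf{Step C:} No equilibrium has gains above $\SB(F)$.

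Take any equilibrium under $F$. Form the associated direct mechanism, and subtract $\tau$ from the transfer to player 1. This mechanism is balanced and incentive compatible, and has the same gains. By Steps A and B, it gives every type a nonnegative payoff.
\end{proof}

The conclusion is stable. Suppose that, on priors with values in $[-2s,2s]$, the mechanism only ensures an equilibrium with gains of at least $-\delta$, where $0<\delta\le s$. Setting $\ep=\frac12\sqrt{\delta/s}$ in \eqref{eq:flat} gives $\varphi(se)-\varphi(-se)\le12\sqrt{s\delta}$. So, up to a lump sum, every type with values in $[-s,s]$ can secure her status quo utility less $6\sqrt{s\delta}$.

Proposition~\ref{prop:veto} also shows that no mechanism is safe with respect to two different options $a$ and $a'$. Without the normalization of types, we would have $\varphi(x)=x(a)+\tau=x(a')+\tau'$ for all $x\in\Re^A$, which is absurd. So an uninformed arbitrator cannot even match, under every prior, an informed one who simply imposes the option with the highest expected total utility.

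\section{Reaching the second best}\label{sec:sb}

It is easy to attain the bound of Proposition~\ref{prop:veto} in one equilibrium. Ask each player for a prior and a type in its support. Run a second-best mechanism if the priors agree, and keep the status quo otherwise. This mechanism also has bad equilibria, and we now remove them at an arbitrarily small cost.

The construction uses objections and an integer game, in the tradition of \citet{Maskin} and \citet{Jackson}. Its purpose is to show that the bound is exact, and we do not propose it for practical use. In this section, mixed strategies have finite support.

\begin{proposition}\label{prop:sb}
For every $\ep\in(0,1)$ there is a balanced two-stage mechanism for two players such that, under every prior $F$, a PBE exists and every PBE has gains of at least $(1-\ep)\SB(F)$. If $F$ is degenerate, every PBE is efficient.
\end{proposition}

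\begin{proof}
We choose a direct mechanism for each prior (Step A), combine these into one mechanism that has an equilibrium (Step B), and analyze all its equilibria (Steps C and D). Let $\Theta$ be the set of priors $\theta=(\theta_1,\theta_2)$ with $\FB(\theta)>0$.

In a direct mechanism for $\theta$, let $Q_i^\theta(v)\in\Delta$ and $T_i^\theta(v)$ be the expected lottery and expected receipt of player $i$ when she reports $v\in\supp\theta_i$ and her opponent $j$ reports according to $\theta_j$. Put $U_i^\theta(v)=Q_i^\theta(v)\cdot v+T_i^\theta(v)$.

\medskip\noindent\textbf{Step A:} Each $\theta\in\Theta$ has a balanced direct mechanism $m^\theta$ in which truth-telling is strictly optimal and all $U_i^\theta(v)$ are positive. If $\theta$ is degenerate, $m^\theta$ is efficient. Otherwise all $Q_i^\theta(v)$ have full support, and the gains are at least $(1-\ep)\SB(\theta)$.

If $\theta$ is degenerate, choose an efficient option and split the gains equally. Otherwise we mix three mechanisms. The first, $m_0$, attains $\SB(\theta)$.

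For the second, $m_1$, take an option $a$ and types $\hat v_1,\hat v_2$ in the supports with $\hat v_1(a)+\hat v_2(a)>0$. If both reports satisfy $v_i(a)\ge\hat v_i(a)$, choose $a$ and charge each player $\hat v_i(a)$. Otherwise choose $a_0$. Truth-telling is optimal and gives nonnegative payoffs, and the expected revenue $B$ is positive. Pay each player $B/2$ in addition. The resulting expected receipts $T_i(v_i)$ satisfy $\E T_1+\E T_2=0$. They are reproduced by the single transfer $T_1(v_1)-T_2(v_2)-\E T_1$ from player 2 to player 1. With this transfer $m_1$ is balanced, and gives every type at least $B/2$. In particular, $\SB(\theta)>0$.

In the third, $m_2$, a fair coin selects a player. If her report is $v$, the option is drawn from the lottery proportional to $\exp v(a)$, and her opponent pays her the entropy of that lottery. This lottery is the only maximizer of $q\cdot v-\sum_aq(a)\log q(a)$ over $q\in\Delta$, and distinct normalized types yield distinct lotteries. So truth-telling is strictly optimal.

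For small $\eta>0$, the mixture $m^\theta=(1-\eta-\eta^2)m_0+\eta m_1+\eta^2m_2$ has all the stated properties.

\medskip\noindent\textbf{Step B:} The mechanism, and existence of a PBE.

The players simultaneously send one of three kinds of message. Player $i$ may \df{pass}. She may \df{state} a prior $\theta\in\Theta$, together with a report $v\in\supp\theta_i$. Or she may \df{object}.

An objection consists of an integer, an offer (an option and a transfer), and a finite list of priors in $\Theta$ with a counterproposal for each. A counterproposal for $\theta$ assigns a lottery and a transfer to each report in $\supp\theta_j$. It must be \df{admissible}: when that report is drawn from $\theta_j$, no type $v\in\supp\theta_i$ expects more than $U_i^\theta(v)$ from it. The outcome is determined as follows.
\begin{enumerate}
\item If both state the same $\theta$, then $m^\theta$ is applied to their reports.
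\item If one objects and the other states a prior on her list, her counterproposal is applied to his report.
\item If one objects and the other passes, he is shown her offer in a second stage, and accepts or rejects it.
\item If both object, the option is $a_0$, and each receives her own integer minus her opponent's.
\end{enumerate}
In all other cases, and after a rejection, the option is $a_0$ and there is no transfer.

Let an offer be accepted exactly when it gives the responder a nonnegative payoff. If $F\in\Theta$, it is a PBE for both players to state $F$ and report truthfully. Indeed, misreports are unprofitable by Step A, objections are unprofitable by admissibility, and other messages yield zero. If $\FB(F)=0$, it is a PBE for both to pass, because an accepted offer cannot give its proposer a positive payoff.

\medskip\noindent\textbf{Step C:} In any PBE, either both players always pass, or both always state the same $\theta$ and their reports are distributed according to $\theta$.

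If a player objected with positive probability, her opponent could obtain arbitrarily large payoffs by objecting with a large integer. So nobody objects.

Let $\pi_j(\theta)$ be the probability that $j$ states $\theta$. If $\pi_j(\theta)>0$, then the conditional law of his report must be $\theta_j$. Otherwise there is a function $\beta$ on $\supp\theta_j$ with mean zero under $\theta_j$ and positive mean under the actual law. For every $K>0$, the counterproposal with option $a_0$ and receipt $K\beta$ is admissible, and player $i$ again has no best response.

For any type $u$ and any $\theta\in\Theta$, define
\begin{equation}\label{eq:Ubar}
\bar U_i^\theta(u)=\max_{q\in\Delta}\ \min_{v\in\supp\theta_i}\big[U_i^\theta(v)+q\cdot(u-v)\big].
\end{equation}
This is the most that $u$ can get from a constant admissible counterproposal. It is positive, as we see by taking $q=a_0$. By objecting, with $a_0$ and no transfer as her offer, type $u$ can obtain $\sum_\theta\pi_j(\theta)\bar U_i^\theta(u)$. Passing yields zero. Stating $\theta$ and reporting $v$ yields
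\begin{equation}\label{eq:state}
\pi_j(\theta)\big[Q_i^\theta(v)\cdot u+T_i^\theta(v)\big]\le\pi_j(\theta)\,\bar U_i^\theta(u),
\end{equation}
where the inequality holds because $(Q_i^\theta(v),T_i^\theta(v))$ is admissible by incentive compatibility. So if $\pi_j(\theta)>0$, then passing and stating any other prior are both worse than objecting. Hence $\pi_i(\theta)=1$, and by the same argument $\pi_j(\theta)=1$.

\medskip\noindent\textbf{Step D:} Every PBE has the stated gains.

Suppose that both players pass. If $u_1(a)+u_2(a)>0$ for some option and some types in the supports, then type $u_1$ can offer $a$ with the transfer that splits this sum equally. Type $u_2$ must accept, and the proposer gains whenever the offer is accepted. So $\FB(F)=0$, and the outcome is efficient.

Suppose instead that both state $\theta$, and that type $u$ of player $i$ reports $v$ with positive probability. She does not prefer to object, so \eqref{eq:state} is an equality. By strict incentive compatibility, the minimum in \eqref{eq:Ubar} is attained only at $v$ when $q=Q_i^\theta(v)$, and hence also for all nearby $q$. Therefore $Q_i^\theta(v)$ is a local maximizer on $\Delta$ of the linear function $q\mapsto q\cdot(u-v)$. So every option in the support of $Q_i^\theta(v)$ maximizes $u-v$.

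If $\theta$ is degenerate, at $(v_1,v_2)$, then the chosen option maximizes $v_1+v_2$, $u_1-v_1$ and $u_2-v_2$. It is therefore efficient at the true types. If $\theta$ is not degenerate, full support makes $u-v$ constant, and the normalization gives $u=v$. All reports are then truthful, so $\theta=F$ by Step C, and the gains are at least $(1-\ep)\SB(F)$. This last case cannot arise when $F$ is degenerate.
\end{proof}

We can now put a number on the cost of the arbitrator's ignorance. \citet[Theorem 1.1]{BCWWX} prove that $\SB\ge\FB/2$ in two-sided markets with independent, finitely supported types, additive nonnegative values and costs, and a downward-closed family of feasible sets of trades. Our problem is such a market, with one buyer and one seller. The trades are the options other than $a_0$, and at most one is executed. The values are $K+u_1(a)$ and the costs are $K-u_2(a)$, for a large constant $K$. \citet{LQRW} prove that the infimum of $\SB/\FB$ over finitely supported independent priors is $1/2$ already for a single good.

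A mechanism that has an equilibrium with gains of at least $\rho\,\FB(F)$ under every $F$, for some $\rho\ge0$, is safe. By Proposition~\ref{prop:veto}, $\rho\le1/2$. By Proposition~\ref{prop:sb}, every $\rho<1/2$ can be guaranteed in all equilibria. So the supremum of the shares of first-best gains that an uninformed arbitrator can guarantee is one half with two players. By Proposition~\ref{prop:main}, it is one with three or more.

\section{Conclusion}\label{sec:conclusion}

Under independent private values, whether an arbitrator needs to know the prior depends on the number of parties. With three or more, prices and forecasts deliver exact efficiency in every equilibrium of a single balanced mechanism. With two, a balanced mechanism that is never worse than the status quo in expectation must contain a veto for each side, and its limit is the second best of voluntary bargaining.

Our arguments rely on quasi-linear utility, independence, and a prior shared by the players. We do not know how far Proposition~\ref{prop:main} survives when these assumptions hold only approximately. We also leave open whether the two-player bound can be approached in all equilibria by a mechanism as plain as PF\&C.

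\end{document}
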